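# Detecting Node Failures in Highly Connected Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detection set is a small collection of monitors that notices whenever an adversary splits a network into two large pieces. If the adversary deletes up to $k$ nodes, and a piece is large when it holds an $\epsilon$ fraction of the network, then $O(k/\epsilon)$ monitors always suffice. Kleinberg, Sandler and Slivkins showed that high connectivity can reduce this number sharply. For edge failures, only the ratio of the budget to the edge connectivity matters. For node failures in a $\kappa$-connected network, they obtained a bound independent of $\kappa$ when $k=\kappa$. Their work leaves open the case $k>\kappa$.

We show that for node failures no bound in terms of $k/\kappa$ and $\epsilon$ exists, and we determine what connectivity is actually worth. For weak detection, where the loss of a monitor also counts as an alarm, the number of monitors needed in the worst case is
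$$\Theta\left(\frac1\epsilon\sqrt{\frac{k\,(k-\kappa+1)}{\kappa}}\right)$$
for all $k\ge\kappa\ge1$ and $\epsilon\le1/8$. Thus once $k\ge2\kappa$, connectivity saves a factor of order $\sqrt\kappa$ rather than $\kappa$. If the loss of a monitor goes unnoticed, we show that in this range connectivity saves only a constant factor.

## 1 Introduction

Large networks are often monitored from a few vantage points. Selected nodes, called *detectors*, regularly try to contact one another, and an alarm is raised when some pair cannot. Kleinberg [9] showed that this simple scheme is surprisingly economical. Suppose an adversary deletes at most $k$ elements of an $n$-node network and thereby separates two sets of at least $\epsilon n$ nodes each. The number of detectors needed to notice every such event is bounded in terms of $k$ and $\epsilon$ alone. For node failures the best general bound is $O(k/\epsilon)$, due to Feige and Mahdian [6].

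Networks worth monitoring are usually built with redundancy, and in such networks this bound can be very wasteful. An adversary facing a $\kappa$-connected network must spend $\kappa$ deletions before anything breaks at all. Kleinberg, Sandler and Slivkins [10] therefore studied detection as a function of connectivity. For edge failures in a $\lambda$-edge-connected network, they showed that $O(\frac{k}{\lambda\epsilon}\log\frac1\epsilon)$ detectors suffice for every $k\ge\lambda$. For node failures they proved the matching statement at $k=\kappa$, where the adversary can afford only a minimum cut. To our knowledge, nothing better than the general bound has been known for any $k>\kappa$.

This leaves two natural questions. Can the number of detectors for node failures be bounded in terms of $k/\kappa$ and $\epsilon$, as it can for edge failures? If not, how much does node connectivity help?

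**Our Results and Techniques** We answer the first question negatively, and we answer the second up to a constant factor. Our main result concerns *weak* detection, in which an alarm is also raised if a detector is itself deleted. The following table gives the worst-case number of detectors for $\epsilon\le1/8$.

| Budget | Weak detection | Strong detection |
|---|---|---|
| $\kappa\le k<2\kappa$ | $\Theta(\sqrt{k-\kappa+1}/\epsilon)$ | $\Omega((k-\kappa+1)/\epsilon)$ |
| $k\ge2\kappa$ | $\Theta(k/(\epsilon\sqrt\kappa))$ | $\Theta(k/\epsilon)$ |

The upper bound in the last entry is that of [6], and we prove all the other bounds. In particular, for fixed $\epsilon$, a bounded number of detectors suffices for weak detection exactly when $k-\kappa$ is bounded.

The lower bound comes from networks in which many groups of nodes depend on the same $\kappa$ hubs. The designer may place detectors in the groups or on the hubs. With few groups it is cheap to watch them all. With many groups it is expensive for the adversary to work around a watched hub. The worst case lies between these extremes and produces the square root.

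The upper bound shows that these two placements are the only ones needed in any network. We first prove it for a single vulnerable set. We draw a random sample from the set and pass to a contracted view of the network, in which the sample is tied together by disjoint spiders. If the spiders' centers are spread out, the sample alone forces the adversary to pay heavily. Otherwise the heavily used centers act as hubs, and we watch a random subset of them. A potential function then shows that $O(1/\epsilon)$ such steps protect the whole network.

**Organization** Section 2 defines the model and discusses related work. Section 3 describes the networks behind our lower bounds. Section 4 treats a single vulnerable set, and Section 5 derives the general upper bound. Section 6 lists some remaining questions.

## 2 Model

Throughout, $G=(V,E)$ is a $\kappa$-connected graph on $n$ vertices. That is, $n>\kappa\ge1$ and $G$ stays connected after the deletion of fewer than $\kappa$ vertices. The adversary's budget is an integer $k\ge\kappa$, and $0<\epsilon\le1$. We write
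$$\rho=k-\kappa+1\qquad\text{and}\qquad\tau=\sqrt{k\rho/\kappa}.$$
Note that $1\le\rho\le k$. All constants in asymptotic notation are absolute.

**Definition 1.** A set $Z\subseteq V$ with $|Z|\le k$ is an *$(\epsilon,k)$-failure* if $V\setminus Z$ contains two sets, each of size at least $\epsilon n$, with no path between them in $G-Z$.

**Definition 2.** A set $D\subseteq V$ is a *strong $(\epsilon,k)$-detection set* if, for every $(\epsilon,k)$-failure $Z$, two vertices of $D\setminus Z$ lie in different components of $G-Z$. It is a *weak $(\epsilon,k)$-detection set* if, for every such $Z$, either this happens or $D\cap Z\ne\emptyset$.

For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and let $N[A]=A\cup N(A)$. We write $N[x]$ for $N[\{x\}]$. We say that $A$ is *unwatched* by $D$ if $N[A]\cap D=\emptyset$. Our upper bound establishes the following property, which is more demanding than weak detection.

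**Definition 3.** A set $D$ is an *$(\epsilon,k)$-guard* if every set $A$ that is unwatched by $D$ and has $|A|\ge\epsilon n$ satisfies $|N(A)|>k$.

In other words, if the vertices of a guard are protected from deletion, then any $k$ deletions leave fewer than $\epsilon n$ survivors without a path to a protected vertex.

**Lemma 1.** *Every $(\epsilon,k)$-guard is a weak $(\epsilon,k)$-detection set.*

*Proof.* A guard $D$ is nonempty, since otherwise $A=V$ violates Definition 3. Suppose that an $(\epsilon,k)$-failure $Z$ avoids $D$ and leaves all of $D$ in one component $C$. This component misses one of the two large sets in Definition 1. Hence $A=V\setminus(Z\cup C)$ has at least $\epsilon n$ vertices. Since $N(A)\subseteq Z$, the set $A$ is unwatched and $|N(A)|\le k$, a contradiction. ∎

We use two standard facts. First, if $A\neq\emptyset$ and $N[A]\ne V$, then $N(A)$ is a vertex cut, so $|N(A)|\ge\kappa$. Second, for all sets $A$ and $B$,
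$$|N(A\cup B)|+|N(A\cap B)|\le|N(A)|+|N(B)|.\tag{1}$$
This holds because $|N(A)|=|N[A]|-|A|$ and $|N[A]|$ is a coverage function.

### 2.1 Related Work

Kleinberg [9] introduced detection sets and bounded their size using VC dimension. His bound for node failures was improved by Fakcharoenphol [5], and then to $O(k/\epsilon)$ by Feige and Mahdian [6], who also applied these ideas to finding balanced separators. More recently, Anand, Lee, Li and Saranurak [1] studied detection sets in directed graphs. These bounds for node failures do not improve as the connectivity grows.

The work closest to ours is that of Kleinberg, Sandler and Slivkins [10]. For $k=\kappa$ they show that a random sample of $O(\frac1\epsilon\log\frac1\epsilon)$ nodes suffices. Our theorem covers every $k\ge\kappa$, and at $k=\kappa$ it gives a weak detection set of size $O(1/\epsilon)$. Unlike theirs, our detectors depend on the structure of the network. A scale of $\sqrt\kappa$ also appears in the work of Censor-Hillel et al. [2] on connectivity under random vertex sampling, though we do not use their results.

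Several of our tools are known. We rely on the reduction step of Hind and Oellermann [7] for element connectivity, and on the decomposition of a tree into spiders due to Klein and Ravi [8]. Spider decompositions of highly connected terminal sets are due to Chuzhoy and Khanna [4], and Chekuri and Korula [3] showed how to derive them from the reduction step. Lemmas 2 and 3 below follow that derivation. The use of an auxiliary "ghost" sample goes back to Vapnik and Chervonenkis [11], and the potential in Section 5 is a form of Dilworth truncation.

## 3 Networks That Are Hard to Monitor

We start with a family of networks on which the adversary can exploit a budget above $\kappa$. The same family gives the lower bounds for both notions of detection.

**Theorem 1.** *For all $k\ge\kappa\ge1$ and $\epsilon\le1/8$, there are arbitrarily large graphs of connectivity exactly $\kappa$ in which every weak $(\epsilon,k)$-detection set has size at least $\tau/(128\epsilon)$, and every strong one has size at least $\rho/(64\epsilon)$.*

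*Proof.* Set
$$s=\min\{\rho,\kappa\},\qquad a=\lfloor\sqrt s\rfloor,\qquad c=\max\{1,\lfloor k/(2\kappa)\rfloor\},\qquad M=\lfloor c/(4\epsilon)\rfloor.$$
If $k<2\kappa$, then $s=\rho$ and $c=1$. If $k\ge2\kappa$, then $s=\kappa$ and $k/(4\kappa)\le c\le k/(2\kappa)$. In both cases,
$$c(\kappa+s-1)\le k,\qquad ac\ge\tau/8,\qquad sc\ge\rho/4.\tag{2}$$
Since $\epsilon\le1/8$, we also have $M\ge2c$ and $M-c+1\ge M/2\ge c/(16\epsilon)$.

The graph consists of a *core*, which is a clique on $k+1$ vertices, and $M$ disjoint *modules*. Each module contains:

- $\kappa$ *hubs*, each adjacent to the whole core;
- $2a$ *groups*, each a clique on $L$ vertices;
- for each of its hubs and each of its groups, one *connector*, adjacent to that hub and to the whole group.

Let $L$ be any integer at least as large as the total number of vertices outside the groups. Then $n\le3aML$, so $acL\ge\epsilon n$.

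The hubs of a module form a vertex cut of size $\kappa$. On the other hand, suppose fewer than $\kappa$ vertices are deleted. The core and every group keep a vertex. Each group is joined to the core through $\kappa$ disjoint connector–hub pairs, one of which survives. Every surviving hub or connector is adjacent to a surviving vertex of the core or of a group. So the connectivity is exactly $\kappa$.

We first consider weak detection. Suppose $|D|<a(M-c+1)$. Then there are $c$ modules that each contain fewer than $a$ detectors. In each of them, choose a nonempty set $H$ of at most $a$ hubs that includes every hub in $D$. Also choose $a$ groups such that neither they nor their connectors contain a detector. Delete the hubs outside $H$, and delete the connectors between $H$ and the chosen groups. The cost per module is
$$\kappa-|H|+a|H|\le\kappa+a(a-1)\le\kappa+s-1,$$
so by (2) the total cost is at most $k$.

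No detector has been deleted. The $ac$ chosen groups and their remaining connectors are cut off from the core. Every other survivor is still connected to the core, because each set $H$ is nonempty. Both sides contain at least $ac$ groups, and hence at least $\epsilon n$ vertices. This failure raises no alarm. Therefore every weak detection set has size at least $a(M-c+1)\ge\tau/(128\epsilon)$.

For strong detection, suppose $|D|<s(M-c+1)$. Then there are $c$ modules that each contain at most $s-1$ detectors. Delete all hubs and all detectors in these modules, again at total cost at most $k$. At least $c(2aL-s)\ge\epsilon n$ survivors are cut off from the core. The other $M-c\ge c$ modules are intact, and the component of the core contains them and all surviving detectors. Therefore every strong detection set has size at least $s(M-c+1)\ge\rho/(64\epsilon)$. ∎

Taking $k=2\kappa$ and letting $\kappa$ grow shows that no bound in terms of $k/\kappa$ and $\epsilon$ is possible, under either notion of detection.

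## 4 Watching a Single Set

In this section we fix one set $A$ with a small boundary. We show that after placing $O(\tau)$ detectors, every unwatched subset of $A$ either omits a constant fraction of $A$ or has a boundary well above the budget.

We proceed in three steps. We first contract the network around a list of vertices, and then split the contracted pieces into spiders. Next we record what these objects cost an adversary. Finally we apply this to a random list drawn from $A$.

The contraction uses the following result. Given a set of *terminals* in a graph, call paths *element-disjoint* if they share no edges and no non-terminal vertices.

**Theorem 2 (Hind and Oellermann [7]; see also [3]).** *Suppose every two terminals of a graph are joined by $\kappa$ element-disjoint paths, and let $e$ be an edge between two non-terminals. Then the same property holds in at least one of the two graphs obtained by deleting $e$ and by contracting $e$.*

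Let $x_1,\dots,x_t$ be vertices of $G$, not necessarily distinct, where $t\ge2$. We refer to $1,\dots,t$ as *indices*.

**Lemma 2.** *There are pairwise disjoint connected vertex sets $Q_1,Q_2,\dots$ of $G$, called regions, and sets of indices $I_1,I_2,\dots$, each of size at least two, such that:*

1. *$Q_j$ meets $N[x_i]$ whenever $i\in I_j$;*
2. *for every partition of the indices into two nonempty parts, at least $\kappa$ of the sets $I_j$ meet both parts.*

*Proof.* For each index $i$, add a new terminal adjacent to all of $N[x_i]$. Each set $N[x_i]$ has more than $\kappa$ vertices. By Menger's theorem, any two terminals are therefore joined by $\kappa$ element-disjoint paths.

Apply Theorem 2 until no edge joins two non-terminals. Parallel edges can be merged along the way, because every edge has a non-terminal end. Each remaining non-terminal represents a connected set $Q_j$ of $G$, and these sets are disjoint. Let $I_j$ consist of the indices of its adjacent terminals. This gives the first property.

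The resulting graph is bipartite. Given a partition, take $\kappa$ element-disjoint paths between terminals on opposite sides. Each path contains a non-terminal adjacent to both sides, and these non-terminals are distinct. This gives the second property. Finally, discard the regions with $|I_j|\le1$. ∎

A *leg* with index $i$ and center $v$ is a path in $G$ from $v$ to a vertex of $N[x_i]$. The path may consist of $v$ alone. A *spider* is a collection of at least two legs that have distinct indices and a common center, and that share no other vertex.

**Lemma 3.** *Each region $Q_j$ contains vertex-disjoint spiders that together have exactly one leg with each index in $I_j$.*

*Proof.* Take a rooted spanning tree of $G[Q_j]$. For each $i\in I_j$, place a token on a vertex of $Q_j\cap N[x_i]$. Let $v$ be a deepest vertex whose subtree holds at least two tokens. The subtree of each child of $v$ holds at most one token, so the paths from $v$ to the tokens in its subtree form a spider.

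If no other token exists, we are done. If exactly one exists, add the tree path from $v$ to it as a further leg. Otherwise remove the subtree of $v$ and continue with the remaining tree. ∎

By the second property in Lemma 2, every index now has at least $\kappa$ legs. These lie in different regions, so their centers are distinct.

Given a set $B$, call an index $i$ *inside* if $x_i\in B$, and *outside* if $x_i\notin N[B]$.

**Lemma 4.** *Let $B\subseteq V$ and $Z=N(B)$.*

1. *If the center of a leg is not in $N[B]$ and its index is inside, then the leg contains a vertex of $Z$ other than its center. The same holds if the center is in $B$ and the index is outside.*
2. *If every index is inside or outside, and both kinds occur, then at least $\kappa$ regions meet $Z$.*

*Proof.* For an inside index we have $N[x_i]\subseteq N[B]$, and for an outside index we have $N[x_i]\cap B=\emptyset$. Any connected set that meets both $N[B]$ and $V\setminus B$ contains a vertex of $Z$. Applying this to a leg proves the first claim, since in both situations the center is not in $Z$. For the second claim, apply it to each of the at least $\kappa$ regions whose index set contains both kinds. ∎

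We can now prove the main result of this section.

**Lemma 5.** *Let $A$ be a nonempty set with $|N(A)|\le k$. There is a set $D'$ of $O(\tau)$ vertices such that every $B\subseteq A$ that is unwatched by $D'$ and has $|B|\ge\frac{127}{128}|A|$ satisfies $|N(B)|\ge\kappa+2\rho$.*

*Proof.* Let $\sigma=\kappa+2\rho$ and $t=\lceil1000\sqrt{\sigma\rho/\kappa}\,\rceil$. Since $\sigma\le3k$, we have $t=O(\tau)$. Since $\sigma\le3\kappa\rho$, we also have
$$t\kappa\ge512\,\sigma\qquad\text{and}\qquad t^2\kappa\ge10^6\sigma\rho.\tag{3}$$

**Small sets.** Suppose first that $\rho<\kappa$ and $|A|<128t\sigma$. Then $k<2\kappa$ and $\sigma<3\kappa$, so $|N[A]|\le386t\kappa$. For each $x\in A$, the set $N[x]$ has more than $\kappa$ vertices and lies in $N[A]$. Hence $386t$ independent uniform vertices of $N[A]$ all miss $N[x]$ with probability at most $1/e$. Some choice $D'$ of these vertices therefore meets $N[x]$ for at least half of all $x\in A$. No set $B$ as in the statement is then unwatched, and we are done. From now on we assume that
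$$\rho\ge\kappa\qquad\text{or}\qquad|A|\ge128t\sigma.\tag{4}$$

**Sampling.** For every list $(x_1,\dots,x_t)\in A^t$, fix regions and spiders as in Lemmas 2 and 3. Also *mark* exactly $\kappa$ legs with each index, and fix a cyclic order on the legs of each spider. Every leg then has a *successor* in its spider, with a different index.

Draw $x_1,\dots,x_t$ independently and uniformly from $A$. Using independent fair coins, declare each index to be *real* or *ghost*. A marked leg is *useful* if its index is a ghost and the index of its successor is real. Each of the $t\kappa$ marked legs is useful with probability $1/4$.

We can therefore fix the coins and the real points so that the conditional expected number of useful legs is at least $t\kappa/4$. Let $X$ be the set of real points. The ghost points remain independent and uniform in $A$, and expectations below are over them unless stated otherwise. They are used only in the analysis, and $D'$ will not depend on their values.

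The *load* of a vertex $v$ is the expected number of useful legs with center $v$. The total load is between $t\kappa/4$ and $t\kappa$. Call $v$ *heavy* if its load exceeds $t\kappa/(16\sigma)$, and *light* otherwise. There are at most $16\sigma$ heavy vertices. At least one of the following cases holds: (1) the light vertices have total load at least $t\kappa/8$, or (2) the heavy vertices do.

**Case (1).** Take $D'=X$. Suppose that some $B$ as in the statement has a boundary $Z=N(B)$ with $|Z|<\sigma$. Every real index is outside, because $B$ is unwatched.

The light vertices in $Z$ have total load at most $t\kappa/16$. A ghost point misses $B$ with probability at most $1/128$, and its index has at most $\kappa$ useful legs. So the expected number of useful legs with an inside index and a light center not in $Z$ is at least
$$\frac{t\kappa}8-\frac{t\kappa}{16}-\frac{t\kappa}{128}>\frac{t\kappa}{32}>\sigma.$$

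Fix ghost points for which there are more than $\sigma$ such legs, and consider one of them. If its center is not in $N[B]$, then by Lemma 4 the leg contains a non-center vertex of $Z$. If its center is in $B$, then its successor does. Distinct legs have distinct successors and the spiders are disjoint, so the vertices obtained in this way are all distinct. Thus $|Z|>\sigma$, a contradiction.

**Case (2).** We take $D'=X\cup H$ for a suitable set $H$ of heavy vertices. For a ghost index $i$, let $m_i$ be the number of its useful legs with center in $H$. We want $\sum_i m_i$ to be large, and to remain large when a small fraction of $A$ is discarded. To ensure this we use a truncated count. Set
$$p=\min\{1,t/\sigma\},\qquad\psi(z)=z-\frac{z^2}{2(p\kappa+1)},\qquad S(H)=\sum_{i\text{ ghost}}\mathbb E[\psi(m_i)].$$
By (3) we have $p\kappa\ge1$. Hence $\psi(z)\le z$ and $\psi(z)\le(p\kappa+1)/2\le p\kappa$ for every $z$.

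Put each heavy vertex into $H$ independently with probability $p$. Fix the ghost points for a moment, and let $h_i\le\kappa$ be the number of useful legs with index $i$ and a heavy center. These centers are distinct, so $m_i$ is binomial with parameters $h_i$ and $p$. Averaging over $H$ gives
$$\mathbb E_H[\psi(m_i)]\ge ph_i-\frac{ph_i(ph_i+1)}{2(p\kappa+1)}\ge\frac{ph_i}2.$$
Summing over $i$ and averaging over the ghost points, we obtain $\mathbb E_H[S(H)]\ge pt\kappa/16$.

Let $\gamma=t\kappa/(512\sigma)$, which is at least $1$ by (3). Since $\mathbb E_H|H|\le16\sigma p$, we have $\gamma\,\mathbb E_H|H|\le pt\kappa/32$. So we can fix a set $H$ with
$$S(H)\ge\frac{pt\kappa}{32}+\gamma|H|.\tag{5}$$
As $S(H)\le pt\kappa$, this forces $|H|\le512\sigma p\le512t$. Thus $|D'|\le513t$.

Suppose again that some $B$ as in the statement has $Z=N(B)$ with $|Z|<\sigma$. Let $Y$ be the sum of $m_i$ over the ghost indices with $x_i\in B$. If $\rho\ge\kappa$, let $\mathcal E$ be the certain event. If $\rho<\kappa$, let $\mathcal E$ be the event that no ghost point lies in $Z$. By (4), the event $\mathcal E$ fails with probability at most $1/128$.

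The bounds on $\psi$ give, for every outcome,
$$Y\cdot\mathbf 1_{\mathcal E}\ \ge\ \sum_{i\text{ ghost}}\psi(m_i)\ -\ p\kappa\cdot\big|\{i\text{ ghost}:x_i\notin B\text{ or }\mathcal E\text{ fails}\}\big|.$$
Taking expectations and using (5),
$$\mathbb E[Y\cdot\mathbf 1_{\mathcal E}]\ \ge\ S(H)-\frac{pt\kappa}{64}\ \ge\ \frac{pt\kappa}{64}+|H|\ \ge\ 3\rho+|H|.$$
The last step follows from (3), for either value of $p$. Fix ghost points for which $\mathcal E$ holds and $Y\ge3\rho+|H|$.

Since $B$ is unwatched, no vertex of $H$ is in $N[B]$. By Lemma 4, each of the $Y$ legs being counted contains its own vertex of $Z$. If $\rho\ge\kappa$, this already gives $|Z|\ge3\rho\ge\sigma$.

If $\rho<\kappa$, we also use the regions. The $Y$ vertices just found lie in at most $|H|$ regions. Because $\mathcal E$ holds, every index is inside or outside. Both kinds occur, since a counted leg has an inside index and its successor has an outside one. By Lemma 4, at least $\kappa$ regions meet $Z$, so
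$$|Z|\ge Y+\kappa-|H|\ge\kappa+3\rho>\sigma.$$
Either way we contradict $|Z|<\sigma$. ∎

## 5 Watching the Whole Network

Lemma 5 suggests a simple procedure: as long as some large unwatched set has a small boundary, add detectors for it. It is not clear that this ends quickly, because the adversary may assemble a new large set from the leftovers of many earlier ones. We show that $O(1/\epsilon)$ rounds are nevertheless enough.

**Theorem 3.** *For all $k\ge\kappa\ge1$ and $0<\epsilon\le1$, every $\kappa$-connected graph has an $(\epsilon,k)$-guard of size $O(\tau/\epsilon)$.*

*Proof.* Define the *weight* and the *value* of a nonempty set $A$ by
$$w(A)=\frac{256\rho\,|A|}{\epsilon n},\qquad\operatorname{val}(A)=w(A)-\big(|N(A)|-\kappa\big)-2\rho.$$
By (1), any two intersecting sets satisfy
$$\operatorname{val}(A\cup B)+\operatorname{val}(A\cap B)\ge\operatorname{val}(A)+\operatorname{val}(B).\tag{6}$$

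For a nonempty set $D$, let $\Psi(D)$ be the largest total value of a family of pairwise disjoint nonempty sets, each unwatched by $D$. The empty family is allowed. Every nonempty unwatched set $A$ has $|N(A)|\ge\kappa$, so
$$\operatorname{val}(A)\le w(A)-2\rho.\tag{7}$$
In particular, $0\le\Psi(D)\le256\rho/\epsilon$.

We claim that if $D$ is not a guard, then adding $O(\tau)$ vertices lowers $\Psi$ by at least $\rho$. Starting from a single vertex, we then reach a guard within $256/\epsilon$ rounds, which proves the theorem.

So let $A$ be unwatched by $D$, with $|A|\ge\epsilon n$ and $|N(A)|\le k$. Then $w(A)\ge256\rho$ and $\operatorname{val}(A)\ge w(A)-3\rho$. Let $D'$ be the set given by Lemma 5 for $A$, and let $\mathcal F$ be a family attaining $\Psi(D\cup D')$.

Let $F_1,\dots,F_j$ be the members of $\mathcal F$ that meet $A$. Put $B_i=F_i\cap A$ and $U=A\cup F_1\cup\dots\cup F_j$. Since the $F_i$ are disjoint, adding them to $A$ one at a time and applying (6) gives
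$$\operatorname{val}(U)\ge\operatorname{val}(A)+\sum_{i=1}^j\operatorname{val}(F_i)-\sum_{i=1}^j\operatorname{val}(B_i).$$
The set $U$ is unwatched by $D$ and is disjoint from the other members of $\mathcal F$. Replacing $F_1,\dots,F_j$ by $U$ therefore shows that
$$\Psi(D)\ge\Psi(D\cup D')+w(A)-3\rho-\sum_{i=1}^j\operatorname{val}(B_i).$$

It remains to prove that $\sum_i\operatorname{val}(B_i)\le w(A)-4\rho$. The $B_i$ are disjoint nonempty subsets of $A$, each unwatched by $D\cup D'$. We consider three cases.

- If $j=0$, the sum is $0$, and $w(A)\ge256\rho$.
- If $j\ge2$, then by (7) the sum is at most $w(A)-2j\rho\le w(A)-4\rho$.
- If $j=1$ and $|B_1|<\frac{127}{128}|A|$, then $w(B_1)\le w(A)-2\rho$, and (7) gives the bound. If $j=1$ and $B_1$ is larger, then Lemma 5 gives $|N(B_1)|-\kappa\ge2\rho$, so again $\operatorname{val}(B_1)\le w(A)-4\rho$.

This proves the claim. ∎

Combining Lemma 1 with Theorems 1 and 3 gives our main result.

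**Corollary 1.** *Let $k\ge\kappa\ge1$ and $\epsilon\le1/8$. Over all graphs of connectivity $\kappa$, the worst-case size of a smallest weak $(\epsilon,k)$-detection set is*
$$\Theta\left(\frac1\epsilon\sqrt{\frac{k(k-\kappa+1)}\kappa}\right).$$
*The same is true of a smallest $(\epsilon,k)$-guard.*

**Remarks** The upper bound extends to an adversary who deletes $k$ nodes and edges in total, provided $\epsilon n\ge2k$. Suppose such a failure spares every detector and cuts off a set $A$ of at least $\epsilon n$ survivors from all of them, where $A$ is a union of components. Remove from $A$ the endpoint of each deleted edge that leaves $A$. What remains is unwatched, has at least $\epsilon n/2$ vertices, and has a boundary of size at most $k$. An $(\epsilon/2,k)$-guard therefore weakly detects these failures as well.

## 6 Discussion and Future Work

Our results separate node failures from edge failures, and they also separate the two notions of detection. When $k\ge2\kappa$, the ability to notice that a detector has been deleted is worth a factor of order $\sqrt\kappa$ in the worst case.

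Two questions remain. The first concerns strong detection when $k-\kappa$ is much smaller than $\kappa$. There Theorem 1 gives a lower bound of order $(k-\kappa+1)/\epsilon$, and we do not know whether it is tight for $k>\kappa$. Guards cannot settle this, since our argument assumes that the detectors survive.

The second is computational. Theorem 3 is an existence result, and each round of its proof requires a large unwatched set with a small boundary. It would be interesting to construct detection sets of the optimal worst-case size in polynomial time.
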